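\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Numerically trivial foliations with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-effective class on a compact K\"ahler manifold determines a decreasing family of singular foliations $\F^s$, $0\le s\le1$, each the largest along which the almost positive currents of the class vanish at the rate $\e^s$. The numerical dimension $\nu$ is at most the average of their codimensions, whatever their singularities. We also decide what role singularities play in Eckl's bound $\nu\le q$ for a numerically trivial foliation of codimension $q$. With his original definition the bound always holds. With his later one it holds if the singular set has codimension at least $q+2$, and it can fail in codimension $q+1$. Counterexamples exist on projective $n$-folds for all $1\le q<\nu<n$, and they give equality in the new bound.
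\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base of the nef fibration of a nef line bundle $L$ has dimension at least $\nu(L)$ \cite{B+02}, and Mumford's ruled surface shows that the inequality can be strict. To account for the difference, Eckl \cite{Eck04} replaced fibrations by foliations with numerically trivial leaves. His two principal statements are the existence of a maximal such foliation and, for a pseudo-effective class $\alpha$, the bound
\begin{equation}\label{bound}
\nu(\alpha)\le\codim\F
\end{equation}
when this foliation $\F$ has isolated singularities. He asked whether the last hypothesis can be weakened or whether there are counterexamples. In the sequel \cite{Eck05} he changed the definition and stated \eqref{bound} with no hypothesis on the singularities. Lehmann \cite{Leh14} noted difficulties in that paper and rebuilt its theory of fibrations algebraically. We shall see that the unconditional statement of \cite{Eck05} is false. What is missing from the definition is the \emph{rate} at which currents vanish along the leaves.

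Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\ge2$ and $\alpha\in H^{1,1}(X,\mathbb R)$ is pseudo-effective. Let $\cS_\e$ be the set of absolutely continuous parts $S=(T+\e\omega)_{ac}$, where $T\in\alpha$ has analytic singularities and $T\ge-\e\omega$. The numerical dimension $\nu(\alpha)$ is the largest $p$ for which $\sup_{S\in\cS_\e}\int_XS^p\wedge\omega^{n-p}$ does not tend to $0$ with $\e$. For a holomorphic vector field $v$ defined near a compact set $K$ put
\[ m_\e(v,K)=\sup_{S\in\cS_\e}\int_K S(v,\bar v)\,\omega^n .\]

\begin{Def}\label{order}
Let $0\le s\le1$. A coherent subsheaf $\G\subset T_X$ is \textbf{numerically trivial of order $s$} if there is an analytic set $A\subsetneq X$ such that $m_\e(v,K)=O(\e^s)$ for every compact $K\subset X-A$ and every section $v$ of $\G$ near $K$.
\end{Def}

This does not depend on $\omega$. With this notion, both of Eckl's statements hold without restriction.

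\begin{thm}\label{main}
For each $s\in[0,1]$ there is a subsheaf $\F^s\subset T_X$ which is numerically trivial of order $s$ and contains all others. It is a foliation, and
\begin{equation}\label{average}
\nu(\alpha)\le\int_0^1\codim\F^s\,ds\le\codim\F^1 .
\end{equation}
More precisely, $\vol(\alpha+\e\omega)=O(\e^{t})$ for all $t<\int_0^1\rk\F^s\,ds$.

Moreover, \eqref{bound} holds for every foliation $\F$ of rank $r\ge1$ which has, near one closed coordinate ball $K\subset X-\Sing\F$, a frame $v_1,\dots,v_r$ with $m_\e(v_i,K)=o(\e^{1-1/r})$.
\end{thm}

The volume estimate is the stronger assertion, since volumes may decay more slowly than $\e^{n-\nu(\alpha)}$ \cite{Les22}. For a nef line bundle with $\kappa\ge0$, the foliation $\F^1$ lies between the nef fibration and the Iitaka fibration. It is the Iitaka fibration if $\kappa=\nu$, and it is the flat foliation in Mumford's example (section~\ref{iitaka}).

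Next we turn to the notions without a rate, which are recalled in Definition~\ref{three}. We call the condition of \cite{Eck04} \emph{discwise} numerical triviality. The condition of \cite{Eck05} involves all powers $S^p$ and will be called \emph{strong}. Its part $p=1$ will be called \emph{weak}.

\begin{thm}\label{sing}
Let $\F$ be a foliation of codimension $q$. Then $\nu(\alpha)\le q$ in each of the following cases.
\begin{itemize}
\item[(i)] $\F$ is discwise numerically trivial, with arbitrary singularities.
\item[(ii)] $\F$ is strongly numerically trivial and $\codim\Sing\F\ge q+2$.
\item[(iii)] $\F$ is weakly numerically trivial, $\codim\Sing\F\ge q+2$, and either $\alpha$ is nef or $q\le1$.
\item[(iv)] $\F$ is weakly numerically trivial and $q=n-1$.
\end{itemize}
\end{thm}

Part (i) removes the hypothesis from the theorem of \cite{Eck04} as it is stated there. The reason, however, is that the discwise condition is too restrictive: it forces $\rk\F\le1$, even for $\alpha=0$. For the other two notions the number $q+2$ is optimal, and below it every pair $1\le q<\nu<n$ occurs.

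\begin{thm}\label{example}
Let $1\le q<\nu<n$. There are a projective $n$-fold $X$, a nef line bundle $L$ and a foliation $\F$ of codimension $q$ such that, for $\alpha=c_1(L)$:
\begin{itemize}
\item[(i)] $\nu(L)=\nu$ and $\kappa(L)=q$, the foliation $\F$ is induced by the Iitaka fibration, and $\Sing\F$ is a submanifold of codimension $q+1$;
\item[(ii)] $\F$ is strongly numerically trivial and contains every weakly numerically trivial foliation;
\item[(iii)] $\nu=\int_0^1\codim\F^s\,ds$.
\end{itemize}
\end{thm}

By (ii), $\F$ is \emph{the} numerically trivial foliation of $L$ in the sense of \cite{Eck05}, and it violates \eqref{bound}. The smallest example is a $\PP^2$-bundle over a curve of genus $2$. Section~\ref{dps} shows in addition that a largest weakly or strongly numerically trivial foliation need not exist.

Two points remain open. We do not know whether nefness can be dropped in Theorem~\ref{sing}(iii) for $2\le q\le n-2$. And the examples show that the exponent $1-1/r$ in Theorem~\ref{main} cannot be lowered for $r=2$, but they do not decide this for $r\ge3$.

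Section~\ref{fol} constructs the foliations $\F^s$. Section~\ref{bounds} proves the bounds; as in \cite{Dem93,Bou02}, the Calabi--Yau theorem converts a volume into pointwise information. Section~\ref{examples} treats the examples. They generalize the surface of \cite[Example 1.7]{DPS94} and rest on a three circles theorem for affine bundles over a curve.

\section{Numerically trivial foliations of given order}\label{fol}

\subsection{Notions of numerical triviality}

A foliation is a saturated coherent subsheaf $\F\subset T_X$ closed under brackets. Its singular set $\Sing\F$ is the locus where $T_X/\F$ is not locally free, and $N^*$ denotes its conormal bundle outside this set. We write $dd^c=\frac i\pi\partial\bar\partial$.

If $S=(T+\e\omega)_{ac}\in\cS_\e$, then on a log resolution $\mu$ of $T$ we have $\mu^*(T+\e\omega)=S'+[D]$, with $S'$ smooth and semipositive and $D$ effective \cite[\S2.1]{Bou02}. Products of such forms $S$ are taken pointwise. They are direct images of the products of the $S'$, hence closed strongly positive currents. To bound their masses we use, on a common resolution, the inequality
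\begin{equation}\label{mono}
\gamma_1\cdots\gamma_n\le\beta_1\cdots\beta_n\qquad(\beta_i,\gamma_i\text{ nef},\ \beta_i-\gamma_i\text{ pseudo-effective}),
\end{equation}
obtained by changing one factor at a time. Also $\int_X S\wedge\omega^{n-1}\le(\alpha+\e\omega)\cdot\omega^{n-1}$. So $m_\e(v,K)=O(1)$ for all $v$, and $T_X$ has order $0$.

\begin{Def}\label{three}
A foliation $\F$ is
\begin{itemize}
\item[(a)] \textbf{discwise} numerically trivial if, for every disc $\Delta$ immersed in a local leaf and every smaller disc $\Delta'\subset\subset\Delta$,
\[ \lim_{\e\downarrow0}\sup_T\int_{\Delta'-\Sing T}(T+\e\omega)=0,\]
where $T\ge-\e\omega$ runs through the currents in $\alpha$ with analytic singularities;
\item[(b)] \textbf{weakly} numerically trivial if $m_\e(v,K)\to0$ for every compact set $K\subset X-\Sing\F$ and every section $v$ of $\F$ near $K$;
\item[(c)] \textbf{strongly} numerically trivial if $\sup_{S\in\cS_\e}\int_X|S^p\wedge u|\to0$ for $1\le p\le n-1$ and all smooth $(n-p,n-p)$-forms $u$ with compact support in $X-\Sing\F$ whose wedge product with $\Lambda^pN^*\otimes\Lambda^p\overline{N^*}$ vanishes.
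\end{itemize}
\end{Def}

The definition in \cite[\S3.2]{Eck04} is (a) together with a uniformity condition that we do not need. The one in \cite[\S2]{Eck05} is (c). Taking $p=1$ shows that (c) implies (b).

\subsection{Existence of the maximal foliations}

It is classical that the vector fields annihilating a closed form are stable under brackets. The following quantitative version takes the place of the Local Key Lemma of \cite{Eck04}. Its point is that a bracket costs nothing in the rate.

\begin{lem}\label{key}
Let $v,w$ be holomorphic vector fields on an open set $U\subset\C^n$. Let $K,K'\subset U$ be compact, with $K$ in the interior of $K'$. There is a constant $C$ such that every closed positive $(1,1)$-current $S$ on $U$ satisfies
\[ \int_KS([v,w],\overline{[v,w]})\le C\int_{K'}\big(S(v,\bar v)+S(w,\bar w)\big).\]
\end{lem}

\begin{proof}
Put $\xi=[v,w]$. If $S=i\partial\bar\partial u$ locally, then $S(v,\bar\xi)=v\bar\xi u$, and likewise for $w$ and $\xi$. Hence, as distributions,
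\[ S(\xi,\bar\xi)=v\big(S(w,\bar\xi)\big)-w\big(S(v,\bar\xi)\big).\]
Take a smooth $\chi\ge0$ supported in $K'$ and equal to $1$ on $K$, and let $J=\int\chi^2S(\xi,\bar\xi)$. The divergences of $\chi^2v$ and $\chi^2w$ are bounded by $C\chi$. Integration by parts and the Cauchy--Schwarz inequality give
\[ J\le C\int\chi\big(|S(w,\bar\xi)|+|S(v,\bar\xi)|\big)
\le C'J^{1/2}\Big(\int_{K'}S(v,\bar v)+S(w,\bar w)\Big)^{1/2}.\]
Since $J$ is finite, the lemma follows.
\end{proof}

The condition of Definition~\ref{order} can be checked on local generators. It passes to sums of subsheaves and, after enlarging $A$, to saturations. Let $\F^s$ be a saturated subsheaf of order $s$ and of maximal rank. If $\G$ has order $s$, then $\F^s+\G$ has the same rank as $\F^s$, so $\G\subset\F^s$.

The sheaf $\F^s+[\F^s,\F^s]$ is generated by local generators of $\F^s$ and their brackets. It is therefore coherent, and it has order $s$ by Lemma~\ref{key}. Hence it equals $\F^s$. This proves the first assertions of Theorem~\ref{main}. Clearly $\F^s$ decreases as $s$ grows.

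\subsection{Comparison with the Iitaka fibration and the nef fibration}\label{iitaka}

\begin{prop}\label{compare}
\begin{itemize}
\item[(i)] Let $\Theta\in\alpha$ be a positive current with analytic singularities. A foliation which has positive order, or is weakly numerically trivial, lies in $\ker\Theta$ on a Zariski open set.
\item[(ii)] Suppose in addition that $\alpha$ is nef and that, on a Zariski open set, $\ker\Theta$ coincides with a foliation $\F$ of codimension $\nu(\alpha)$. Then $\F^s=\F$ for $0<s\le1$.
\item[(iii)] If $\alpha$ vanishes on the general fibre of an almost holomorphic fibration, then the relative tangent sheaf has order $1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) holds because $\Theta_{ac}+\e\omega\in\cS_\e$.

In (ii) we may assume $\nu=\nu(\alpha)<n$. By \eqref{mono},
\[ \int_XS\wedge\Theta_{ac}^\nu\wedge\omega^{n-\nu-1}\le(\alpha+\e\omega)\cdot\alpha^\nu\cdot\omega^{n-\nu-1}=O(\e).\]
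Locally on a Zariski open set, the integrand dominates a positive multiple of $S(v,\bar v)\omega^n$ for each section $v$ of $\F$. So $\F\subset\F^1$, and (i) gives $\F^s\subset\F$.

In (iii), almost every fibre $G$, of dimension $r$, satisfies $\int_GS\wedge\omega^{r-1}\le\e\int_G\omega^r$. Now apply Fubini's theorem.
\end{proof}

If $\alpha=c_1(L)$ with $\kappa(L)\ge0$, take for $\Theta$ the current defined by $|mL|$ with $m$ sufficiently divisible. Its kernel is generically the tangent sheaf of the Iitaka fibration. In Mumford's example \cite[\S4.2]{Eck04}, take the smooth form induced by the flat unitary structure. This gives the statements about $\F^1$ in the introduction.

\section{Upper bounds for the numerical dimension}\label{bounds}

\subsection{The volume estimate}

The volume of a pseudo-effective class $\beta$ is the supremum of $\int_XR_{ac}^n$ over the closed positive currents $R\in\beta$. We use two results of Boucksom.
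\begin{itemize}
\item There is a closed positive $R\in\beta$ with $R_{ac}^n=\vol(\beta)\,\omega^n/\int_X\omega^n$ almost everywhere \cite[Theorem 4.6]{Bou02}.
\item For every closed positive $R\in\beta$ there are currents $R_j\in\beta$ with analytic singularities such that $R_j\ge-\delta_j\omega$, $\delta_j\to0$, and $R_{j,ac}\to R_{ac}$ almost everywhere \cite[Corollary 2.7]{Bou02}. This refines Demailly's approximation theorem.
\end{itemize}

\begin{prop}\label{volume}
Let $v_1,\dots,v_n$ be a holomorphic frame of $T_X$ near a closed coordinate ball $K$. There are $c,C>0$ such that for all $\e>0$
\[ c\,\e^{n-\nu(\alpha)}\le\vol(\alpha+\e\omega)\le C\prod_{i=1}^nm_{2\e}(v_i,K).\]
\end{prop}

\begin{proof}
For $S\in\cS_{\e/2}$ and $\nu=\nu(\alpha)$,
\[ \vol(\alpha+\e\omega)\ge\int_X\Big(S+\frac\e2\omega\Big)^n\ge\Big(\frac\e2\Big)^{n-\nu}\int_XS^\nu\wedge\omega^{n-\nu}.\]
The supremum of the last integral decreases to a positive limit as $\e\downarrow0$. This gives the first inequality.

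Choose $R$ and $R_j$ as above for $\beta=\alpha+\e\omega$. For large $j$ we have $R_{j,ac}+\e\omega\in\cS_{2\e}$. By Fatou's lemma, $\int_KR_{ac}(v_i,\bar v_i)\omega^n\le m_{2\e}(v_i,K)$. Hadamard's determinant inequality gives
\[ \vol(\alpha+\e\omega)^{1/n}\le C\prod_iR_{ac}(v_i,\bar v_i)^{1/n}\]
almost everywhere on $K$. Integrate over $K$ and apply H\"older's inequality.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Put $\sigma_i=\sup\{s:\rk\F^s\ge i\}$ for $1\le i\le n$. Then $\sum\sigma_i=\int_0^1\rk\F^s\,ds$. Given $\delta>0$, let $s_i=\max(\sigma_i-\delta,0)$. We have $\F^{s_1}\subset\dots\subset\F^{s_n}$ and $\rk\F^{s_i}\ge i$. So near a general point there is a frame with $v_i\in\F^{s_i}$, and Proposition~\ref{volume} yields
\[ c\,\e^{n-\nu(\alpha)}\le\vol(\alpha+\e\omega)=O(\e^{s_1+\dots+s_n}).\]
Letting $\delta\to0$ proves the volume estimate and \eqref{average}.

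For the last assertion, complete $v_1,\dots,v_r$ to a frame on a smaller ball. Proposition~\ref{volume} gives $\e^{n-\nu(\alpha)}=o(\e^{r-1})$. Since $\nu(\alpha)$ is an integer, $n-\nu(\alpha)\ge r$.
\end{proof}

The case $r=1$ is Theorem~\ref{sing}(iv).

\subsection{Singular sets of codimension at least $q+2$}

Let $\F$ have codimension $q$, and suppose that $Z=\Sing\F$ has codimension at least $q+2$. By the case just settled we may assume $q\le n-2$. The next lemma is Bott's vanishing argument \cite{Bot70}, applied to the class of a current.

\begin{lem}\label{bott}
Let $T$ be a closed positive $(1,1)$-current on $X$ with $T(v,\bar v)=0$ for all local sections $v$ of $\F$ on $X-Z$. Then $\{T\}^{q+1}=0$.
\end{lem}

\begin{proof}
Take a foliated chart with transverse coordinates $y_1,\dots,y_q$. By positivity $T$ involves only the $dy_a\wedge d\bar y_b$, and by closedness its coefficients depend only on $y$. So $X-Z$ has a locally finite covering by charts on which $T=dd^cu_j$, with $u_j$ constant along the local leaves.

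The forms $\partial(u_j-u_l)$ are closed holomorphic sections of $N^*$. For a partition of unity $(\rho_l)$ put $b_j=\sum_l\rho_l\,\partial(u_j-u_l)$. Then the $\partial u_j-b_j$ glue to a current on $X-Z$. Hence the $db_j$ glue to a smooth closed form cohomologous to $\pi iT$. Locally this form lies in the ideal generated by $dy_1,\dots,dy_q$, so its $(q+1)$-st power is zero.

Thus $\{T\}^{q+1}$ restricts to zero on $X-Z$. The restriction is injective in this degree, because $H^{2q+2}(X,X-Z;\C)\cong H_{2n-2q-2}(Z;\C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}(ii) and (iii)]
Let $S_j\in\cS_{\e_j}$ with $\e_j\to0$. We must show that $\int_XS_j^{q+1}\wedge\omega^{n-q-1}\to0$. These masses are bounded \cite[\S2.2]{Bou02}, and we may pass to subsequences.

In case (ii), every form with compact support in $X-Z$ is admissible for $p=q+1$, since $\Lambda^{q+1}N^*=0$. A weak limit of the $S_j^{q+1}$ is therefore a closed positive current supported on $Z$. Its bidimension is $(n-q-1,n-q-1)$, so it vanishes by the support theorem \cite[III.2]{Dem}.

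In case (iii), a weak limit $T$ of the $S_j$ satisfies $\{T\}^{q+1}=0$ by Lemma~\ref{bott}. This settles $q=0$. If $\alpha$ is nef, apply it to smooth forms $S_j\in\alpha+\e_j\omega$. It gives $\alpha^{q+1}=0$, so $\nu(\alpha)\le q$ by \eqref{mono}. If $q=1$, write $\mu^*\{S_j\}=\{S_j'\}+E$ on a log resolution, with $E$ effective and exceptional. Then
\[ \{S_j\}^2\cdot\omega^{n-2}=(\{S_j'\}+E)\cdot\{S_j'\}\cdot\mu^*\omega^{n-2}\ge\int_XS_j^2\wedge\omega^{n-2},\]
and the left side tends to $\{T\}^2\cdot\omega^{n-2}=0$.
\end{proof}

\subsection{The discwise condition}

We use a theorem of Demailly and P\u aun \cite[Theorem 0.8]{DP04}. In a family of compact K\"ahler manifolds over an irreducible base, the K\"ahler cones are invariant under parallel transport by the $(1,1)$-part of the Gauss--Manin connection, outside a countable union of proper analytic subsets of the base.

\begin{lem}\label{disc}
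Let $Y=\Delta^2\times\{0\}$ be relatively compact in a coordinate chart of $X$. There is a holomorphic $h:\Delta\to\Delta$ with $h(0)=0$ such that the integrals of the smooth semipositive forms in $\{\omega\}$ over $\Gamma=\{(t,h(t),0):|t|<\frac12\}$ are unbounded.
\end{lem}

\begin{proof}
Let $Y_N$ be the connected manifold of $N$-tuples $a=(a_i)$ of distinct points of $Y$. On the blow-up of $X$ at these points consider the class $\beta_a=\{\omega\}-cN^{-1/2}\sum E_i$.

Put $\rho=c_1N^{-1/4}$ with $c_1$ small. The tuples with mutual distances greater than $2\rho$ form a nonempty open set. Fix a cut-off function $\chi$ supported in $[0,1)$ and equal to $1$ near $0$. For such a tuple, the function
\[ \phi=cN^{-1/2}\sum_i\chi(|z-a_i|/\rho)\log(|z-a_i|/\rho)\]
satisfies $dd^c\phi\ge-\omega/2$ if $c>0$ is small, independently of $N$. Hence $\beta_a$ is K\"ahler for these tuples. By the theorem just quoted, it is K\"ahler for all $a$ outside a countable union $Y_N'$ of proper analytic subsets.

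For each $N$ choose a tuple outside $Y'_N$ whose first coordinates $t_i$ are distinct and satisfy $0<|t_i|<\frac12$. The map $h\mapsto(h(t_i))_i$ is a continuous linear surjection from the Banach space of bounded holomorphic functions vanishing at $0$ onto $\C^N$. So those $h$ in the open unit ball with $(t_i,h(t_i),0)_i\in Y_N'$ form a meagre set. By Baire's theorem some $h$ avoids these sets for all $N$.

For this $h$ and every $N$, the direct image of a K\"ahler form in $\beta_a$ is a positive current $\omega+dd^c\psi$. It is smooth except for $N$ logarithmic poles on $\Gamma$, each with Lelong number $cN^{-1/2}$. Its restriction to $\Gamma$ thus has mass at least $cN^{1/2}$. Replace $\psi$ by a regularized maximum of $\psi$ and a very negative constant. By Stokes' theorem this does not change the mass on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}(i)]
Choose currents $T_j\ge-\omega/j$ in $\alpha$ with analytic singularities, and a point outside $\Sing\F\cup\bigcup_j\Sing T_j$. If $\rk\F\ge2$, apply Lemma~\ref{disc} to a bidisc centred at this point and contained in its local leaf. For a smooth semipositive $\omega'\in\{\omega\}$, the current $T=T_j+(\omega'-\omega)/j\in\alpha$ satisfies $T+2\omega/j\ge\omega'/j$, and $\Gamma\cap\Sing T$ is finite. So the supremum in Definition~\ref{three}(a) is infinite for every $\e=2/j$, a contradiction.

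Hence $\rk\F\le1$, and it remains to exclude $\rk\F=1$, $\nu(\alpha)=n$. In that case $\alpha$ is big and contains a K\"ahler current with analytic singularities \cite[\S4]{Bou02}. A disc in a leaf which avoids its poles violates Definition~\ref{three}(a).
\end{proof}

\section{Examples}\label{examples}

\subsection{A three circles theorem on affine bundles}\label{circles}

Let $B$ be a compact Riemann surface with universal covering $\widetilde B$ and an area form $\omega_B$ of total mass $1$. Given linearly independent holomorphic $1$-forms $\eta=(\eta_1,\dots,\eta_k)$, set
\[ A_\eta=(\widetilde B\times\C^k)/\pi_1(B),\qquad\gamma(x,w)=\Big(\gamma x,\ w+\overline{\textstyle\int_\gamma\eta}\Big).\]
If $z:\widetilde B\to\C^k$ is a primitive of $\eta$, then $\zeta=w-\overline{z(x)}$ is invariant, and $(x,\zeta)$ is a diffeomorphism $A_\eta\to B\times\C^k$. After a linear change of $w$ we may, and do, assume that $\eta$ is orthonormal: $\int_Bi\eta_l\wedge\bar\eta_m=\delta_{lm}$. The orthonormal $k$-tuples form a compact set.

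For an almost plurisubharmonic function $u\not\equiv-\infty$ on $A_\eta$ put
\[ M_u(R)=\sup_{|\zeta|\le R}u,\qquad N_u(R)=M_u(2R)-M_u(R).\]

\begin{lem}\label{three-circles}
Let $0<a<2/(k+1)$. There are constants $R_0$ and $C$, independent of $\eta$, $u$ and $\e\ge0$, such that $dd^cu\ge-\e\omega_B$ implies
\[ N_u(R)\le2^{-a}N_u(2R)+C\e R^2\qquad\text{for }R\ge R_0.\]
\end{lem}

For $k=1$ and $\e=0$, the resulting Liouville theorem is a case of Ueda's growth theorem \cite[Theorem 2]{Ued83}. The proof below uses the compactness method of Avellaneda and Lin \cite{AL87}.

\begin{proof}
\emph{Step 1: an averaged inequality.} For a complex $k\times k$ matrix $G$ consider the constant vector fields
\[ P_l=\sum_jG_{jl}\frac{\partial}{\partial\zeta_j}-\frac{\partial}{\partial\bar\zeta_l}.\]
Write locally $\eta_l=h_l\,dx$. The holomorphic vector field $V=\partial/\partial x+\sum G_{jl}h_l\,\partial/\partial w_j$ becomes $\partial_x+\sum h_lP_l$ in the coordinates $(x,\zeta)$. Therefore
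\[ V\bar Vu=\partial_x\partial_{\bar x}u+\partial_x\Big(\sum\bar h_m\bar P_mu\Big)+\partial_{\bar x}\Big(\sum h_lP_lu\Big)+\sum h_l\bar h_mP_l\bar P_mu .\]
By hypothesis $(V\bar Vu)\,i\,dx\wedge d\bar x\ge-\pi\e\omega_B$. The first three terms, multiplied by $dx\wedge d\bar x$, are exact along $B$. Integrating over $B$ gives the inequality of distributions on $\C^k$
\begin{equation}\label{avg}
\sum_{l,m}P_l\bar P_m\int_Bu\;i\eta_l\wedge\bar\eta_m\ge-\pi\e .
\end{equation}

\emph{Step 2: rescaling.} Suppose the lemma is false. Then there are $\eta^{(j)}$, $u_j$, $\e_j$ and $R_j\ge j$ with
\[ N_j:=N_{u_j}(R_j)>2^{-a}N_{u_j}(2R_j)+j\e_jR_j^2 .\]
We may assume that $\eta^{(j)}$ converges. Put
\[ v_j(x,\zeta)=\big(u_j(x,R_j\zeta)-M_{u_j}(R_j)\big)/N_j .\]
Then $M_{v_j}(1)=0$, $M_{v_j}(2)=1$, $M_{v_j}(4)<1+2^a$, and $\e_jR_j^2/N_j\to0$.

Over a coordinate disc in $B$, the function $v_j$ satisfies $dd^cv_j\ge-(\e_j/N_j)\omega_B$ with respect to the complex coordinates $(x,\zeta+\overline{z^{(j)}(x)}/R_j)$. These coordinates converge smoothly to $(x,\zeta)$. So the compactness theorem for plurisubharmonic functions and Hartogs' lemma apply \cite[\S3.2]{Hor94}. A subsequence converges in $L^1_{loc}$ on $B\times\{|\zeta|<4\}$ to a function $v$ which is plurisubharmonic for the product structure. As $B$ is compact, $v$ depends only on $\zeta$. As $M_v$ is continuous on $(0,4)$, we get
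\[ M_v(1)=0,\qquad M_v(2)=1,\qquad v\le1+2^a .\]
Inequality \eqref{avg} holds for $v_j$ with right side $-\pi\e_jR_j^2/N_j$. In the limit, orthonormality gives
\[ L_Gv\ge0\quad\text{for every }G,\qquad\text{where }L_G=\sum_lP_l\bar P_l .\]

\emph{Step 3: a barrier.} Choose $p$ with $a<2p<2/(k+1)$, and let $b=|\zeta|^{2p}$. At a given point $\zeta\ne0$ take $G_{jl}=\lambda\zeta_j\zeta_l/|\zeta|^2$ with $\lambda=(p-1)/p$. At that point
\begin{align*}
L_Gb&=|\zeta|^{2p-2}\big(\lambda^2p^2-2\lambda p(p-1)+p^2+(k-1)p\big)\\
&=\big((k+1)p-1\big)|\zeta|^{2p-2}<0 .
\end{align*}
Each $L_G$ is a sum of squares of constant real vector fields, and the mollifications $v_\delta$ of $v$ still satisfy $L_Gv_\delta\ge0$. Hence, for $c>0$, the function $v_\delta-cb$ has no local maximum away from $0$. Take $c=(1+2^a)/(4^{2p}-1)$, compare on the annulus $1\le|\zeta|\le4-2\delta$, and let $\delta\to0$. We obtain $v\le c(b-1)$ for $1<|\zeta|<4$. On $|\zeta|=2$ this gives $1\le(1+2^a)/(1+2^{2p})$, which is false.
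\end{proof}

\begin{cor}\label{mass}
Let $0\le\e\le1$ and $0<s<1/(k+1)$. Suppose that $dd^cu\ge-\e\omega_B$ and that $u\le2\log|\zeta|+O(1)$ at infinity. If $\e=0$, then $u$ is constant. In general, the mass of $dd^cu+\e\omega_B$ on $\{|\zeta|\le R\}$, for the metric $\omega_B+i\sum dw_j\wedge d\bar w_j$, is at most $C_R\e^s$. Here $C_R$ is independent of $\eta$, $u$ and $\e$.
\end{cor}

\begin{proof}
On each fibre over $B$, the supremum of $u$ over $|\zeta|\le r$ is $-\infty$ or a convex function of $\log r$ with slope at most $2$. Hence $N_u\le2\log2$. We may assume $R\ge R_0$. Applying the lemma $l$ times with $a=2s$ gives
\[ N_u(R)\le C_R\,4^{-sl}(1+4^l\e).\]
If $\e=0$, let $l\to\infty$. Then $u$ attains its maximum, so it is constant.

If $\e>0$, choose $l$ with $1\le4^l\e<4$. This gives $N_u(R)\le C_R\e^s$. The function $\tilde u=\e^{-s}(u-M_u(R))$ satisfies $dd^c\tilde u\ge-\omega_B$, $M_{\tilde u}(R)=0$ and $M_{\tilde u}(2R)\le C_R$. By the compactness theorem, such functions are bounded in $L^1_{loc}(\{|\zeta|<2R\})$, uniformly in the compact family of the $\eta$. Therefore $dd^c\tilde u$ has uniformly bounded mass on $\{|\zeta|\le R\}$.
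\end{proof}

\subsection{Projective bundles over a curve}\label{bundles}

Fix $1\le q<\nu<n$ and put $k=\nu-q$. Let $B$ have genus at least $\nu$, and choose linearly independent holomorphic $1$-forms $\theta_1,\dots,\theta_\nu$ on $B$. Let $W$ be the vector bundle $(\widetilde B\times\C^{q+1}\times\C^k)/\pi_1(B)$, where $\gamma$ fixes $y=(y_0,\dots,y_q)$ and acts on $w$ by
\[ w_j\mapsto w_j+\sum_{i=0}^qy_i\,\overline{\textstyle\int_\gamma\theta_{i+j}},\qquad1\le j\le k .\]
Let $X_0$ be the bundle of lines in $W$; it has dimension $\nu+1$. Choose a projective manifold $Q$ of dimension $n-\nu-1$, possibly a point, with a K\"ahler form $\omega_Q$. Put $X=X_0\times Q$, and let $L$ be the pull-back of $\mathcal O_{X_0}(1)$.

The bundle $W^*$ is an extension of trivial bundles. So $\alpha=c_1(L)$ is nef, and on $X_0$ we have $\alpha^{\nu+1}=0$ and $\alpha^\nu\cdot\omega_B=1$. Thus $\nu(L)=\nu$. We take $\omega=\omega_0+\omega_Q$, where $\omega_0$ is a K\"ahler form on $X_0$ in the class $\alpha+\{\omega_B\}$.

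The $y_i$ are sections of $\mathcal O_{X_0}(1)$. On $U=\{y\ne0\}\subset X_0$ they define a submersion $f:U\to\PP^q$. Let $\F$ be the foliation on $X$ defined by $U\times Q\to\PP^q$. It has codimension $q$, and its singular set is the submanifold $\{y=0\}$, of codimension $q+1$.

The fibre $A_y$ of $f$ over $[y]$ is the affine bundle attached to the forms $\eta_j=\sum_i\bar y_i\theta_{i+j}$. These are linearly independent for every $y\neq0$, since a relation $\sum c_j\eta_j=0$ says that $(\sum\bar y_it^i)(\sum c_jt^j)=0$ in $\C[t]$. Gram--Schmidt orthonormalization depends continuously on $y$. So Corollary~\ref{mass} applies to all the $A_y$, locally uniformly in $y$.

\begin{prop}\label{rate}
For every compact $K\subset U\times Q$, every section $v$ of $\F$ near $K$ and every $s<1/(k+1)$, we have $m_\e(v,K)=O(\e^s)$.
\end{prop}

\begin{proof}
For $v$ tangent to $Q$, the argument of Proposition~\ref{compare}(iii) gives $O(\e)$ on all of $X$. It remains to treat $v$ tangent to the $A_y$. We work in the chart $y_0=1$; the other charts are treated in the same way.

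Let $T\in\alpha$ with $T\ge-\e\omega$ and $\e\le1$. The class of $T+\e\omega$ is $(1+\e)\alpha+\e\{\omega_B+\omega_Q\}$, and $\alpha$ is the class of the divisor $y_0=0$. Hence in our chart
\[ T+\e\omega=\e(\omega_B+\omega_Q)+dd^cu,\]
where $u+(1+\e)\log\|y_0\|$ is almost plurisubharmonic on $X$, for a smooth metric on $L$. This function is bounded above. So on almost every slice $A_y\times\{\mathrm{pt}\}$ we have $u\not\equiv-\infty$ and $u\le2\log|\zeta|+O(1)$ at infinity. Corollary~\ref{mass} and Fubini's theorem give the estimate.
\end{proof}

In particular $\F$ is weakly numerically trivial. The current $\Theta=dd^c\log|y|\in\alpha$ has analytic singularities, and its kernel on $U\times Q$ is $\F$. By Proposition~\ref{compare}(i), $\F$ contains every weakly numerically trivial foliation.

By the same proposition, $\F$ is tangent to the fibres of the map given by $|mL|$, for each $m\ge1$. Since $|mL|$ contains all monomials of degree $m$ in $y$, that map has generic rank exactly $q$. So $\kappa(L)=q$, and $\F$ is induced by the Iitaka fibration.

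Finally, $\F^s$ contains $T_Q$ for all $s$, and it contains $\F$, of rank $\dim Q+k+1$, for $s<1/(k+1)$. Therefore
\[ \int_0^1\rk\F^s\,ds\ge\dim Q+1=n-\nu,\]
and equality holds by Theorem~\ref{main}. This proves Theorem~\ref{example}, except for strong numerical triviality.

\subsection{Higher powers of the currents}

For $I\subset\{1,\dots,k\}$, let $X_I$ be constructed like $X_0$, using only the coordinates $y$ and $(w_j)_{j\in I}$. The linear projection $\pi_I:X_0\dashrightarrow X_I$ is holomorphic on $U$. Choose a smooth projective modification $Y\to X_0$, isomorphic over $U$, on which all $\pi_I$ are holomorphic.

Let $\alpha_I$ denote $c_1(\mathcal O_{X_I}(1))$ and also its pull-back to $Y$. It is nef, and $\alpha-\alpha_I$ is effective on $Y$. Since $X_\emptyset=B\times\PP^q$, the map $f$ extends to $Y$. From now on $\Theta$ denotes the pull-back to $Y$ of the Fubini--Study form, a smooth form of class $\alpha_\emptyset$.

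\begin{lem}\label{higher}
Let $\Sigma$ be a closed strongly positive current of bidimension $(m,m)$ on $Y$, where $0\le m\le k$. If $\{\Sigma\}\cdot\alpha_{I_1}\cdots\alpha_{I_m}=0$ for all $I_1,\dots,I_m$, then $\Sigma=0$ on $U$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$ the hypothesis says that the measure $\Sigma$ has mass zero.

Let $m\ge1$. By induction $\Sigma\wedge\Theta=0$ on $U$. The currents $\mathbf 1_U\Sigma$ and $\mathbf 1_{Y-U}\Sigma$ are closed by the Skoda--El Mir theorem \cite[III.2]{Dem}. Both satisfy the hypothesis, because the $\alpha_I$ are nef. So we may assume $\Sigma=\mathbf 1_U\Sigma$, and then $\Sigma\wedge\Theta=0$ on $Y$. By the Cauchy--Schwarz inequality, $\Sigma\wedge d(\chi\circ f)=0$ for every smooth function $\chi$ on $\PP^q$. Thus all the currents $(\chi\circ f)\Sigma$ are closed.

Disintegrate the trace measure along $f$. This writes $\Sigma=\int\Sigma_y\,d\tau(y)$, with $\Sigma_y$ strongly positive and carried by $A_y$. Testing on a countable $C^1$-dense set of forms shows that almost every $\Sigma_y$ is closed. Fix $I$ with $|I|=m$. The numbers $\{\Sigma_y\}\cdot\alpha_I^m$ are nonnegative and have integral zero, so they vanish for almost all $y$.

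Take such a $y$. The closure $V$ of $\pi_I(A_y)$ in $X_I$ is a $\PP^m$-bundle over $B$. On $V$, the class $\alpha_I$ is that of the divisor $V-\pi_I(A_y)$, and $\alpha_I^{m+1}=0$, $\alpha_I^m\cdot\omega_B=1$. By the support theorem, $(\pi_I)_*\Sigma_y$ is a closed positive $(1,1)$-current on $V$. Write its class as $a\alpha_I+b\{\omega_B\}$. Then $b=\{\Sigma_y\}\cdot\alpha_I^m=0$.

Hence on $\pi_I(A_y)$ this current is $dd^cu$, with $u$ plurisubharmonic of logarithmic growth. Now $\pi_I(A_y)$ is the affine bundle attached to the $m$ independent forms $(\eta_j)_{j\in I}$. Corollary~\ref{mass}, applied to a positive multiple of $u$, shows that $u$ is constant. Consequently
\[ \Sigma_y\wedge\Big(\omega_B+i\sum_{j\in I}dw_j\wedge d\bar w_j\Big)^m=0\quad\text{on }A_y .\]
The sum of these measures over all $I$ with $|I|=m$ dominates the trace measure of $\Sigma_y$ on $A_y$. So $\Sigma_y=0$ for almost all $y$.
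\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{example}]
Fix $1\le p\le n-1$ and put $j=\max(0,q+1-p)$. Let $S_i\in\cS_{\e_i}$ with $\e_i\to0$.

\smallskip\noindent
\emph{Claim.} The measures $S_i^p\wedge\Theta^j\wedge\omega^{n-p-j}$ tend to $0$ on compact subsets of $U\times Q$.

\smallskip
Expand the last factor into terms $\omega_Q^l\wedge\omega_0^m$. If $l<\dim Q$, then by \eqref{mono} the total mass of the term is at most $(\alpha+\e_i\omega)^p\cdot\alpha^j\cdot\omega_Q^l\cdot\omega_0^m$. This tends to $0$, since $p+j+m>\dim X_0$.

If $l=\dim Q$, then $m=\nu+1-p-j\le k$. Let $\Sigma_i$ be the direct image of $S_i^p\wedge\Theta^j\wedge\omega_Q^l$ under $Y\times Q\to Y$. It is closed and strongly positive of bidimension $(m,m)$. By \eqref{mono} the masses of the $\Sigma_i$ are bounded, and
\[ \{\Sigma_i\}\cdot\alpha_{I_1}\cdots\alpha_{I_m}\le(\alpha+\e_i\omega)^p\cdot\alpha^{j+m}\cdot\omega_Q^l\longrightarrow\alpha^{\nu+1}\cdot\omega_Q^l=0 .\]
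By Lemma~\ref{higher}, every weak limit of the $\Sigma_i$ vanishes on $U$. The claim follows.

In foliated coordinates, the coefficients $(S_i^p)_{JJ'}$ form a positive semidefinite hermitian matrix which is bounded in $L^1_{loc}$. If $J$ contains the index of a leaf coordinate, then its complement contains at least $j$ transverse indices. So $(S_i^p)_{JJ}\to0$ in $L^1_{loc}$ by the claim. By the Cauchy--Schwarz inequality, $(S_i^p)_{JJ'}\to0$ in $L^1_{loc}$ whenever $J$ or $J'$ contains a leaf index. Only these coefficients enter $S_i^p\wedge u$ for a form $u$ as in Definition~\ref{three}(c). Hence $\F$ is strongly numerically trivial.
\end{proof}

\subsection{A surface without a largest numerically trivial foliation}\label{dps}

Carry out the construction of section~\ref{bundles} with $q=0$, $k=1$, $Q$ a point and $B$ an elliptic curve with flat coordinate $x$. This gives the ruled surface of \cite[Example 1.7]{DPS94}. The only closed positive current in $\alpha$ is $[C]$, where $C=\{y_0=0\}$. Hence every weak limit of forms $S_i\in\cS_{\e_i}$, $\e_i\to0$, is a multiple of $[C]$.

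For each $\lambda\in\C$, the vector field $\partial/\partial x+\lambda y_0\,\partial/\partial w$ defines a nonsingular foliation having $C$ as a leaf. All these foliations are therefore weakly numerically trivial, and on a surface this is the same as strongly numerically trivial. The only foliation containing two of them is $T_X$. But $T_X$ is not weakly numerically trivial, because $\alpha$ is nef and nonzero. So for these two notions no numerically trivial foliation contains all the others. This is why Definition~\ref{order} allows an exceptional set.

The proof of Proposition~\ref{rate} applies unchanged and gives $\F^s=T_X$ for $s<\frac12$. Theorem~\ref{main} then forces $\F^s=0$ for $s>\frac12$. Thus no $\F^s$ with $s\neq\frac12$ has codimension $\nu(\alpha)=1$, while the average of the codimensions is exactly $1$.

\end{document}
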